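# A Sample-Path Proof of Asymptotic Optimality in Fork-Join Processing Networks with Parallel Shared Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Özkan showed that a policy which tracks the solution of a linear program is asymptotically optimal in diffusion scale for fork-join networks with several job types and parallel shared servers. His proof controls the review periods one at a time through large deviations estimates. We prove the same theorem, for the same policy, from one deterministic inequality: the distance between the queue lengths and their targets is at most a constant multiple of the largest fluctuation within a single review period. The proof uses no exponential tail bounds and no induction over review periods. It also replaces the exponential moment assumption by finite variances.

**Keywords:** fork-join processing network; asymptotic optimality; state-space collapse; sample-path analysis

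**MSC:** 60K25, 90B22, 90B36, 60F17

## 1. Introduction

In a fork-join network, an arriving job splits into tasks that visit different servers, and the job departs when its last task is finished. If a server is shared by several job types, the value of serving one type depends on how far the other servers have progressed with it. A good scheduling rule must therefore react to the state of the whole network.

Özkan [10] solved this scheduling problem in heavy traffic for any number of job types and parallel shared servers. A linear program (LP) converts the current workloads into target queue lengths. Each shared server reads its targets, works toward them for a review period, and reads them again. The main theorem of [10], Theorem 2, states that this policy attains an asymptotic lower bound on the holding cost at every time. (We use the numbering of the arXiv version.)

The difficulty is to show that the queues stay near their targets. In [10] this takes two appendices and an electronic companion. Four good events are attached to each review period. Four tail lemmas, resting on exponential moments, show that a good period is followed by a bad one with exponentially small probability. A union bound over the periods concludes.

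Our contribution is to replace that argument by two observations.

1. *Every review period is short, whatever state it starts from.* Some job type receives no service during the period. Its arrivals stay in the queue, so the period can last only about a constant multiple of the workload.
2. *Every review period erases the error it inherits.* When the period ends, the deviations from the targets all have the same sign, up to the fluctuation within that period. Their weighted sum is zero, so they are all small.

Neither observation mentions the service times. Once the workload is known to converge, which is true under every work-conserving policy, the theorem follows quickly.

The two observations are proved in Appendices C.2 and A.3, respectively. No result of [10] is assumed. In particular, we prove the workload limit and the discounted cost result, whose proofs are omitted there. We also show that the limiting cost has no positive atom, which is needed to pass from weak convergence to the theorem as stated.

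Sections 2 and 3 describe the model and the asymptotic regime, and Section 4 gives the lower bound. Section 5 defines the policy and states the main results. Section 6 contains extensions. The proofs are in the appendices.

### 1.1. Literature Review

Heavy-traffic control of particular fork-join networks is studied by Atar et al. [3] and by Özkan and Ward [12], who treat a single shared server. The closest work to ours is [10]. The model, the LP, the policy, the lower bound, and the reduction of optimality to a tracking estimate all come from that paper. So does the use of the workload identity to turn a one-sided bound into a two-sided one (Appendix D of [10]). Our second observation can be read as a sample-path counterpart of the fluid calculation in Lemma 3 of [10]. Özkan [11] applies LP tracking to a different class of networks, with review periods of fixed length and again under exponential moments. We know of no other proof for the policy of [10].

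Harrison [7] and Ata and Kumar [1] prove asymptotic optimality of discrete-review policies when the workload is one-dimensional, the latter under $2+\epsilon$ moments. Atar and Gurvich [2] and Atar and Shifrin [4] keep queue lengths near a continuous function of a one-dimensional workload. Estimating a tracking error by moduli of continuity is familiar from that line of work, and we borrow the technique. Behind it lies the snapshot principle of Reiman [13]: the diffusion scaled state hardly moves during a typical waiting time. These papers concern other policies, and their results do not cover the one studied here.

### 1.2. Notation

We write $|\cdot|$ for the Euclidean norm, $a^+:=\max\{a,0\}$, and $e(t):=t$. For a path $x$ that is right continuous with left limits, let
$$
\|x\|_T:=\sup_{t\le T}|x(t)|,\qquad \operatorname{osc}_T(x,\gamma):=\sup\{|x(t)-x(s)|: s,t\le T,\ |t-s|\le\gamma\}.
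$$
The symbol $\Rightarrow$ denotes weak convergence as $r\to\infty$, in the $J_1$ topology for processes. The letter $C$ denotes a finite constant that may change between lines and does not depend on $r$, $t$, or the policy.

Besides the continuous mapping, random time change, and converging-together theorems, we use the following textbook facts (see [6, 15]).

**(F1)** Let $S$ be a renewal counting process whose increments have mean $1/\mu$ and squared coefficient of variation $\sigma^2<\infty$. Then $r^{-1}(S(r^2\cdot)-\mu r^2e)$ converges weakly to a driftless Brownian motion with variance parameter $\mu\sigma^2$.

**(F2)** If $x^r$ converges weakly to a continuous process and $\gamma^r\to0$ in probability, then $\operatorname{osc}_T(x^r,\gamma^r)\to0$ in probability.

**(F3)** Let $w=x+y\ge0$ with $x(0)=y(0)=0$, where $y$ is continuous, nondecreasing, and increases only when $w=0$. Then $w=\Phi(x)$, where $\Phi(x)(t):=\sup_{s\le t}(x(t)-x(s))$.

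## 2. Model Description

There is a finite set $\mathcal J$ of job types and a finite set $\mathcal S$ of servers. Server $i$ handles the types in $\mathcal J_i\subseteq\mathcal J$. It is *shared* if $|\mathcal J_i|\ge2$ and *dedicated* if $|\mathcal J_i|=1$. On arrival, a type $j$ job places one task at each server in $\mathcal S_j:=\{i:j\in\mathcal J_i\}$, and it leaves once all these tasks are complete. Each $\mathcal S_j$ contains a shared server. The network starts empty.

This is the model of [10], except that we use one index for both kinds of server.

### 2.1. Stochastic Primitives

The inter-arrival times of type $j$ are $\bar u_{jn}/\lambda_j$, $n\ge1$, where $\bar u_{jn}$ has mean $1$ and variance $\beta_j^2$. The service times $v_{ijn}$ of type $j$ at server $i$ have mean $1/\mu_{ij}$ and squared coefficient of variation $\sigma_{ij}^2$. Each sequence is i.i.d. and strictly positive, and the sequences are mutually independent. The corresponding renewal counting processes are $A_j$ and $S_{ij}$. We discard the null set on which one of them is infinite at a finite time.

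### 2.2. Network Dynamics and Scheduling Control

Let $T_{ij}(t)$ be the time that server $i$ devotes to type $j$ in $[0,t]$. The queue lengths (including tasks in service), workloads, and idle times are
$$
Q_{ij}=A_j-S_{ij}\circ T_{ij},\qquad W_i=\sum_{j\in\mathcal J_i}\frac{Q_{ij}}{\mu_{ij}},\qquad I_i=e-\sum_{j\in\mathcal J_i}T_{ij}. \tag{1}
$$

**Definition 1 (Admissible policies).** A family of processes $(T_{ij})$ is admissible if each $T_{ij}$ is continuous and nondecreasing with $T_{ij}(0)=0$, each $Q_{ij}$ is nonnegative, and each $I_i$ is nondecreasing and increases exactly when $W_i=0$.

Admissible policies may preempt and may anticipate the future. Each buffer is served in order of arrival, so the number of type $j$ jobs in the network is $N_j=\max_{i\in\mathcal S_j}Q_{ij}$.

### 2.3. Objective

Given cost rates $h_j\ge0$, the holding cost accrues at rate
$$
H(t):=\sum_{j\in\mathcal J}h_jN_j(t).
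$$
We consider two criteria: the tail probability $\mathbf P(H(t)>\epsilon)$ for each $t\ge0$ and $\epsilon>0$, and the discounted cost $\mathbf E\int_0^\infty \mathrm e^{-\delta t}H(t)\,\mathrm dt$ for $\delta>0$.

## 3. Asymptotic Framework

### 3.1. A Sequence of Networks

In the $r$th network, $r=1,2,\dots$, the arrival rates are $\lambda_j^r>0$ and all other data are unchanged. Processes in this network carry the superscript $r$.

**Assumption 1 (Moment).** All $\beta_j$ and $\sigma_{ij}$ are finite.

**Assumption 2 (Asymptotic Regime).** For every $j$ we have $\lambda_j^r\to\lambda_j>0$, and for every $i$,
$$
\theta_i^r:=r\Big(\sum_{j\in\mathcal J_i}\frac{\lambda_j^r}{\mu_{ij}}-1\Big)\to\theta_i,
$$
where $\theta_i\in\mathbb R$ for shared servers and $\theta_i\in\mathbb R\cup\{-\infty\}$ for dedicated servers.

Assumption 1 is weaker than its counterpart in [10], and Assumption 2 is equivalent to its counterpart. Put $\rho_{ij}:=\lambda_j/\mu_{ij}$. Then $\sum_{j\in\mathcal J_i}\rho_{ij}=1$ at every shared server.

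Let $\mathcal H:=\{i:\theta_i\in\mathbb R\}$ and
$$
\Sigma_{il}:=\sum_{j\in\mathcal J_i\cap\mathcal J_l}\frac{\lambda_j\big(\beta_j^2+\sigma_{ij}^2\mathbf 1\{i=l\}\big)}{\mu_{ij}\mu_{lj}},\qquad i,l\in\mathcal H.
$$
Up to a rescaling of the dedicated coordinates, this is the covariance matrix in Section 3.2 of [10]. As there, it is taken to be positive definite.

### 3.2. Scaled Processes

For $Y\in\{Q,W,N,H\}$, let $\hat Y^r(t):=r^{-1}Y^r(r^2t)$. Also let
$$
\hat A_j^r(t):=\frac{A_j^r(r^2t)-\lambda_j^rr^2t}{r},\qquad \hat S_{ij}^r(t):=\frac{S_{ij}(r^2t)-\mu_{ij}r^2t}{r},\qquad \bar T_{ij}^r(t):=\frac{T_{ij}^r(r^2t)}{r^2}.
$$
Let $X$ be a Brownian motion in $\mathbb R^{\mathcal H}$ that starts at $0$ and has drift $(\theta_i)_{i\in\mathcal H}$ and covariance $\Sigma$. Set $\tilde W_i:=\Phi(X_i)$ for $i\in\mathcal H$ and $\tilde W_i:=0$ otherwise. This is the limit process of [10], where a dedicated server $k$ is described by its queue length $\tilde Q_k=\mu_k\tilde W_k$.

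**Proposition 1.** *Under every sequence of admissible policies, $\mathbf E\|\hat W^r\|_t^2\le C(1+t^2)$ and $\hat W^r\Rightarrow\tilde W$.*

The proof is standard and is given in Appendix C.1.

## 4. Asymptotic Lower Bound

### 4.1. The Linear Program

For $w\in\mathbb R_+^{\mathcal S}$, let $z(w)$ be the optimal value of the LP
$$
\begin{aligned}
\min_{y,q}\quad&\sum_{j\in\mathcal J}h_jy_j\\
\text{s.t.}\quad&0\le q_{ij}\le y_j&&(i\in\mathcal S,\ j\in\mathcal J_i),\\
&\sum_{j\in\mathcal J_i}q_{ij}/\mu_{ij}=w_i&&(i\in\mathcal S).
\end{aligned}\tag{2}
$$
The LP is feasible and bounded below, so its optimal solutions form a nonempty polyhedron. Let $(y^*(w),q^*(w))$ be the point of this polyhedron with the least Euclidean norm. At a dedicated server the constraints fix $q_{ij}$. Hence $z$ is the value function of [10], and $(y^*,q^*)$ is the solution selected by the quadratic program there.

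**Lemma 1.** *The function $z$ is convex, nondecreasing, and Lipschitz, with $z(0)=0$. The function $q^*$ is continuous, and $q^*(cw)=cq^*(w)$ for $c>0$.*

**Lemma 2.** *For all $t\ge0$ and $\epsilon>0$, $\mathbf P(z(\tilde W(t))=\epsilon)=0$.*

These lemmas are proved in Appendices A.1 and A.2.

### 4.2. The Lower Bound

Under any admissible policy, $(\hat N^r(t),\hat Q^r(t))$ is feasible for (2) with $w=\hat W^r(t)$. Therefore
$$
\hat H^r(t)\ge z(\hat W^r(t)). \tag{3}
$$

**Theorem 1 (Theorem 1 of [10]).** *For every sequence of admissible policies and all $t\ge0$ and $\epsilon>0$,*
$$
\liminf_{r\to\infty}\mathbf P\big(\hat H^r(t)>\epsilon\big)\ge\mathbf P\big(z(\tilde W(t))>\epsilon\big).
$$

The proof is in Appendix B.1.

## 5. The Tracking Policy

Fix a shared server $i$. The *target* of type $j\in\mathcal J_i$ and the *deviation* from it are
$$
q_{ij}^r(t):=q_{ij}^*(W^r(t)),\qquad x_{ij}^r(t):=\frac{Q_{ij}^r(t)-q_{ij}^r(t)}{\lambda_j}.
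$$
The queues and the targets carry the same workload, so
$$
\sum_{j\in\mathcal J_i}\rho_{ij}\,x_{ij}^r(t)=0\qquad\text{for all }t\ge0. \tag{4}
$$

### 5.1. Intuition Behind the Proof

This subsection is informal and is not used in the proofs. At a review, the server sets aside the type $m$ with the lowest deviation. It then serves the other types down to their targets.

Ignore randomness, rounding, and the motion of the targets. The deviation of a type that has not been served rises at unit speed, so $m$ remains the lowest among such types. The deviation of a type that has been served is nonnegative. At the end of the period, every type other than $m$ has a nonpositive deviation.

If type $m$ also ends with a nonpositive deviation, then all deviations are nonpositive. If it ends with a positive one, then all deviations are nonnegative. By (4), deviations of one sign must all vanish. We never need to compute when the period ends.

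### 5.2. Formal Definition of the Policy

**Definition 2 (Özkan's policy).** Each shared server $i$ runs the following loop, beginning with Step 1 at time $0$. Service is non-preemptive.

- **Step 1.** Call the current time $\tau$ a *review epoch*. Give each $j\in\mathcal J_i$ the *level* $\lceil q_{ij}^r(\tau)\rceil$, which stays fixed until the next review epoch. If no queue exceeds its level, go to Step 2. If some queue does, go to Step 3.
- **Step 2.** Serve one task of any available type, first waiting for an arrival if there is none. When it is complete, return to Step 1.
- **Step 3.** Choose $m\in\mathcal J_i$ minimizing $x_{ij}^r(\tau)$. While some type $j\ne m$ has a queue above its level, serve one task of such a type. When no such type remains, return to Step 1.

Ties and free choices may be resolved in any measurable way.

In [10], $m$ is chosen among the types that do not exceed their levels. This gives the same choices, because in Step 3 some deviation is positive and so, by (4), the smallest is negative. Also, [10] serves the excess tasks in successive batches, which is one of the orders allowed above. Thus Definition 2 includes the policy of [10].

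The server idles only when it is empty, so the policy is admissible. Each review epoch after $0$ is a new service completion, so a bounded interval contains finitely many of them.

### 5.3. Asymptotic Optimality of the Policy

Fix $T>0$ and a shared server $i$. Let $\mathcal P^r$ be the set of pairs $(\tau,t)$ such that $\tau\le t\le r^2T$, $\tau$ is a review epoch of server $i$, and no such epoch lies in the open interval $(\tau,t)$. We measure the fluctuation within a review period by
$$
\eta^r:=\max_{j\in\mathcal J_i}\ \sup_{(\tau,t)\in\mathcal P^r}\frac{1+|q_{ij}^r(t)-q_{ij}^r(\tau)|+|A_j^r(t)-A_j^r(\tau)-\lambda_j(t-\tau)|}{\lambda_j}. \tag{5}
$$

**Lemma 3.** *Let $\rho:=\min_{j\in\mathcal J_i}\rho_{ij}$. Under the policy of Definition 2, for every $r$ and on every sample path,*
$$
\max_{j\in\mathcal J_i}\|x_{ij}^r\|_{r^2T}\le\frac{2\eta^r}{\rho^2}.
$$

Lemma 3 is proved in Appendix A.3. In Appendix C.2 we show that $\eta^r/r\to0$ in probability, which gives the following result.

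**Proposition 2.** *Under the policy of Definition 2, $\|\hat Q^r-q^*(\hat W^r)\|_T\to0$ in probability for every $T>0$.*

We can now state the main theorem and its consequence for the discounted cost.

**Theorem 2 (Theorem 2 of [10], under finite variances).** *Under the policy of Definition 2, $\hat H^r\Rightarrow z(\tilde W)$, and for all $t\ge0$ and $\epsilon>0$,*
$$
\lim_{r\to\infty}\mathbf P\Big(\sum_{j\in\mathcal J}h_j\hat N_j^r(t)>\epsilon\Big)=\mathbf P\big(z(\tilde W(t))>\epsilon\big). \tag{6}
$$

**Theorem 3 (Theorem 3 of [10], under finite variances).** *Let the superscript $*$ refer to the policy of Definition 2, and let $\pi$ refer to any sequence of admissible policies. Then*
$$
\lim_{r\to\infty}\mathbf E\int_0^\infty\mathrm e^{-\delta t}\hat H^{*,r}(t)\,\mathrm dt=\mathbf E\int_0^\infty\mathrm e^{-\delta t}z(\tilde W(t))\,\mathrm dt\le\liminf_{r\to\infty}\mathbf E\int_0^\infty\mathrm e^{-\delta t}\hat H^{\pi,r}(t)\,\mathrm dt.
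$$

The proofs are in Appendices B.2 and B.3. The arXiv version of [10] prints a factor $\sum_jh_j$ before the middle term. We omit it because $z$ already includes the cost rates.

## 6. Extensions

### 6.1. Other Targets

The proof of Proposition 2 does not use the optimality of $q^*$. It applies verbatim to any nonnegative, continuous, positively homogeneous function of $w$ that satisfies the equality constraints in (2). In particular, Theorems 2 and 3 hold for every continuous, positively homogeneous selection of optimal LP solutions.

### 6.2. Singular Covariance

Positive definiteness of $\Sigma$ is used only in Lemma 2. Without it, Theorems 1 and 3 and the convergence $\hat H^r\Rightarrow z(\tilde W)$ remain true, and (6) holds whenever $\epsilon$ is not an atom of $z(\tilde W(t))$.

This last restriction is necessary. Take one server, two types, deterministic primitives, $h_j=\mu_{1j}=1$, and $\lambda_j^r=(r+1)/(2r)$. Then $z(\tilde W(1))=1$. By time $r^2$ there are $r^2+r$ arrivals and, since the server is initially idle, fewer than $r^2$ departures. So $\hat H^r(1)>1$ for every $r$, and (6) fails at $t=\epsilon=1$.

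## Appendix A. Lemma Proofs

### A.1. Proof of Lemma 1

A vector $y\ge0$ is part of a feasible solution of (2) if and only if $\sum_{j\in\mathcal J_i}y_j/\mu_{ij}\ge w_i$ for all $i$. Necessity is clear. For sufficiency, obtain $(q_{ij})_{j\in\mathcal J_i}$ by scaling down $(y_j)_{j\in\mathcal J_i}$ at each server. Hence
$$
z(w)=\min\Big\{\sum_jh_jy_j:\ y\ge0,\ \sum_{j\in\mathcal J_i}y_j/\mu_{ij}\ge w_i\text{ for all }i\Big\}.
$$
This function is convex and nondecreasing, and it vanishes at $0$. Adding $|w-w'|\max_{i,j}\mu_{ij}$ to every coordinate turns a vector $y$ that is feasible for $w$ into one that is feasible for $w'$. So $z$ is Lipschitz.

Let $P(w)$ be the optimal set of (2), and let $u(w):=(y^*(w),q^*(w))$. Since $P(cw)=cP(w)$, we have $u(cw)=cu(w)$.

Continuity is a classical consequence of Hoffman's bound (see [9] for stronger results of this kind). The bound [8] says that for each matrix $G$ there is a constant $C$ with the following property: whenever $\{v:Gv\le b\}$ is nonempty, every point $u$ lies within distance $C|(Gu-b)^+|$ of it.

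The set $P(w)$ is defined by the constraints of (2) together with $\sum_jh_jy_j\le z(w)$. Thus $P(w)=\{v:Gv\le b(w)\}$ with $G$ fixed and $b$ continuous. If $w_n\to w$, Hoffman's bound gives
$$
|u(w_n)|\le|u(w)|+C|b(w_n)-b(w)|.
$$
So the sequence $u(w_n)$ is bounded, and each of its limit points lies in $P(w)$ and has norm at most $|u(w)|$. The least-norm point is unique, so $u(w_n)\to u(w)$. ∎

### A.2. Proof of Lemma 2

The absence of atoms above the infimum is a known phenomenon for Gaussian suprema (see Tsirel'son [14]). We give a direct argument.

The case $t=0$ is trivial, so let $t>0$. The bridge $B(s):=X(s)-(s/t)X(t)$, $s\le t$, is independent of $X(t)$. Condition on $B$. For $i\in\mathcal H$,
$$
\tilde W_i(t)=g_i(X_i(t)),\qquad\text{where}\quad g_i(a):=\sup_{s\le t}\{(1-s/t)a-B_i(s)\}.
$$
The function $g_i$ is convex. Because $B_i$ is continuous and $B_i(t)=0$, it is also nonnegative and tends to $0$ as $a\to-\infty$. By Lemma 1, $z(\tilde W(t))=F(X(t))$ for a convex function $F$ on $\mathbb R^{\mathcal H}$ with infimum $0$.

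Choose a point at which $F<\epsilon$. By convexity, each ray from this point meets $\{F=\epsilon\}$ at most once, so this set has Lebesgue measure zero. Since $\Sigma$ is positive definite, $X(t)$ has a density, and the lemma follows. ∎

### A.3. Proof of Lemma 3

We drop the indices $i$ and $r$. Let $D(t):=-\min_jx_j(t)$. The weights in (4) sum to one and are at least $\rho$, so
$$
0\le D(t)\le\frac{\max_jx_j(t)}{\rho},\qquad \max_jx_j(t)\le\frac{D(t)}{\rho}. \tag{7}
$$

***Within a review period.*** Let $(\tau,t)\in\mathcal P$. The definition (5) of $\eta$ gives three facts.

(a) If no type $j$ task is completed in $(\tau,t]$, then $Q_j(t)-Q_j(\tau)=A_j(t)-A_j(\tau)$. Hence
$$
|x_j(t)-x_j(\tau)-(t-\tau)|\le\eta.
$$

(b) If the period is a Step 3 and a type $j$ task is completed in $(\tau,t]$, then $x_j(t)\ge-\eta$. Indeed, a type $j$ service starts only when $Q_j$ exceeds the integer $\lceil q_j(\tau)\rceil$. So $Q_j\ge\lceil q_j(\tau)\rceil$ at the last type $j$ completion in $(\tau,t]$, and $Q_j$ does not decrease from then until $t$.

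(c) If the period is a Step 2, then $Q_j(t)\ge Q_j(\tau)-1$ for every $j$. Hence $x_j(t)\ge x_j(\tau)-\eta$.

At least one of these applies to each type, so
$$
D(t)\le D(\tau)+\eta. \tag{8}
$$

***At a review epoch.*** We claim that every review epoch $\tau'\le r^2T$ satisfies
$$
D(\tau')\le\eta+\eta/\rho. \tag{9}
$$
For $\tau'=0$ we have $D(0)=0$. Otherwise let $\tau$ be the preceding epoch, so that $(\tau,\tau')\in\mathcal P$. There are three cases.

*Case 1: the period is a Step 2.* No queue exceeded its level at $\tau$, so $x_j(\tau)\le1/\lambda_j\le\eta$ for all $j$. By (7), $D(\tau)\le\eta/\rho$, and (8) gives (9).

*Case 2: the period is a Step 3 and $x_m(\tau')\le\eta$.* For $j\ne m$, the stopping rule gives $Q_j(\tau')\le q_j(\tau)+1$, so $x_j(\tau')\le\eta$ as well. By (7), $D(\tau')\le\eta/\rho$.

*Case 3: the period is a Step 3 and $x_m(\tau')>\eta$.* Type $m$ was not served, so (a) gives $x_m(\tau)+(\tau'-\tau)>0$. Since $m$ minimizes $x_j(\tau)$, we have $x_j(\tau)+(\tau'-\tau)>0$ for every $j$. Then (a) gives $x_j(\tau')\ge-\eta$ for the types that were not served, and (b) gives the same for those that were. So $D(\tau')\le\eta$.

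This proves (9).

***Conclusion.*** Given $t\le r^2T$, apply (8) and (9) with the last review epoch in $[0,t]$. A shared server has at least two types, so $\rho\le1/2$ and
$$
D(t)\le2\eta+\eta/\rho\le2\eta/\rho.
$$
By (7), $\max_j|x_j(t)|\le2\eta/\rho^2$. ∎

## Appendix B. Theorem Proofs

### B.1. Proof of Theorem 1

By Proposition 1 and Lemma 1, $z(\hat W^r)\Rightarrow z(\tilde W)$. The limit is continuous, so the convergence also holds at each fixed $t$. Now use (3) and the portmanteau theorem for the open set $(\epsilon,\infty)$. ∎

### B.2. Proof of Theorem 2

By (3) and the constraint $q_{ij}^*\le y_j^*$,
$$
0\le\hat H^r-z(\hat W^r)=\sum_jh_j\Big(\max_{i\in\mathcal S_j}\hat Q_{ij}^r-y_j^*(\hat W^r)\Big)\le\big|\hat Q^r-q^*(\hat W^r)\big|\sum_jh_j.
$$
By Proposition 2, the right side tends to $0$ in probability, uniformly on compact intervals. Since $z(\hat W^r)\Rightarrow z(\tilde W)$, we obtain $\hat H^r\Rightarrow z(\tilde W)$. In particular $\hat H^r(t)\Rightarrow z(\tilde W(t))$ for each $t$, and Lemma 2 yields (6). ∎

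### B.3. Proof of Theorem 3

Under any admissible policy, $0\le z(\hat W^r(t))\le\hat H^r(t)\le C|\hat W^r(t)|$. By Proposition 1, both $z(\hat W^{\pi,r}(t))$ and $\hat H^{*,r}(t)$ have second moments at most $C(1+t^2)$. For fixed $t$, both are therefore uniformly integrable in $r$. Both converge weakly to $z(\tilde W(t))$, so their means converge to $\mathbf Ez(\tilde W(t))$.

These means are at most $C(1+t)$. By Tonelli's theorem and dominated convergence, the expected discounted integrals of both processes converge to the middle term of the theorem. For $\hat H^{*,r}$, this is the stated equality. For $z(\hat W^{\pi,r})$, it gives the stated inequality by (3). ∎

## Appendix C. Proposition Proofs

### C.1. Proof of Proposition 1

***Moments of the primitives.*** We use a standard martingale estimate (compare Bell and Williams [5]). Let $S$ be as in (F1), with partial sums $V(n)$. Put $M_n:=n-\mu V(n)$ and $\nu:=S(t)+1$. Then $M$ is a martingale and $\nu$ is a stopping time.

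If $s\le t$ and $n=S(s)$, then $V(n)\le s<V(n+1)$, and so $M_{n+1}-1<S(s)-\mu s\le M_n$. Doob's inequality, Wald's identity, and the elementary renewal theorem give
$$
\mathbf E\|S-\mu e\|_t^2\le2+2\,\mathbf E\max_{n\le\nu}M_n^2\le2+8\sigma^2\,\mathbf E\nu\le C(1+t).
$$
The process $A_j^r$ is a fixed renewal process run at the bounded speed $\lambda_j^r$. After scaling, we therefore have
$$
\mathbf E\|\hat A_j^r\|_t^2+\mathbf E\|\hat S_{ij}^r\|_t^2\le C(1+t). \tag{10}
$$

***Moments of the workload.*** By (1),
$$
\hat Q_{ij}^r=\hat A_j^r-\hat S_{ij}^r\circ\bar T_{ij}^r+r\big(\lambda_j^re-\mu_{ij}\bar T_{ij}^r\big). \tag{11}
$$
Let $\hat X_i^r:=\sum_{j\in\mathcal J_i}(\hat A_j^r-\hat S_{ij}^r\circ\bar T_{ij}^r)/\mu_{ij}$. Dividing (11) by $\mu_{ij}$ and summing over $j$ gives $\hat W_i^r=\hat X_i^r+\theta_i^re+r^{-1}I_i^r(r^2\cdot)$. By (F3),
$$
\hat W_i^r(t)=\sup_{s\le t}\big\{\hat X_i^r(t)-\hat X_i^r(s)+\theta_i^r(t-s)\big\}. \tag{12}
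$$
Thus $\|\hat W_i^r\|_t\le2\|\hat X_i^r\|_t+(\theta_i^r)^+t$. Since $\bar T_{ij}^r\le e$ and $\sup_r\theta_i^r<\infty$, the moment bound follows from (10).

***Convergence.*** Divide (11) by $r$, and use (10) together with $0\le\hat Q_{ij}^r\le\mu_{ij}\hat W_i^r$. This shows that $\|\bar T_{ij}^r-\rho_{ij}e\|_T\to0$ in probability for every $T$.

By (F1) and the random time change theorem, the processes $\hat A_j^r$ and $\hat S_{ij}^r\circ\bar T_{ij}^r$ converge jointly to independent driftless Brownian motions with variance parameters $\lambda_j\beta_j^2$ and $\lambda_j\sigma_{ij}^2$. Hence $\hat X^r$ has a continuous limit, and $(\hat X_i^r+\theta_i^re)_{i\in\mathcal H}\Rightarrow X$. By (12) and the continuous mapping theorem, $(\hat W_i^r)_{i\in\mathcal H}\Rightarrow(\tilde W_i)_{i\in\mathcal H}$.

Finally, let $i\notin\mathcal H$, and take $r$ large enough that $\theta_i^r<0$. Splitting the supremum in (12) at $t-s=|\theta_i^r|^{-1/2}$ gives
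$$
\|\hat W_i^r\|_T\le\operatorname{osc}_T\big(\hat X_i^r,|\theta_i^r|^{-1/2}\big)+\big(2\|\hat X_i^r\|_T-|\theta_i^r|^{1/2}\big)^+.
$$
Both terms tend to $0$ in probability, by (F2) and (10). ∎

### C.2. Proof of Proposition 2

At a dedicated server, the queue length equals its target. Fix a shared server $i$, and let $L^r:=\sup\{t-\tau:(\tau,t)\in\mathcal P^r\}$.

For each $(\tau,t)\in\mathcal P^r$, some type $j\in\mathcal J_i$ has no completion at server $i$ in $(\tau,t]$. In Step 3 this is type $m$. In Step 2 there is at most one completion, and there are at least two types. For this $j$,
$$
\lambda_j^r(t-\tau)-2r\|\hat A_j^r\|_T\le A_j^r(t)-A_j^r(\tau)\le Q_{ij}^r(t)\le r\mu_{ij}\|\hat W_i^r\|_T.
$$
By (10) and Proposition 1, $L^r/r$ is therefore bounded in probability. In particular, $\gamma^r:=L^r/r^2\to0$ in probability.

By homogeneity, $r^{-1}q_{ij}^r(r^2\cdot)=q_{ij}^*(\hat W^r)$. So (5) gives
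$$
\frac{\eta^r}{r}\le\max_{j\in\mathcal J_i}\frac1{\lambda_j}\Big(\frac1r+\operatorname{osc}_T\big(q_{ij}^*(\hat W^r),\gamma^r\big)+\operatorname{osc}_T\big(\hat A_j^r,\gamma^r\big)+|\lambda_j^r-\lambda_j|\frac{L^r}{r}\Big).
$$
The process $q_{ij}^*(\hat W^r)$ has a continuous weak limit by Proposition 1 and Lemma 1, and so does $\hat A_j^r$. By (F2) and $\lambda_j^r\to\lambda_j$, we get $\eta^r/r\to0$ in probability. Lemma 3 now gives
$$
\big\|\hat Q_{ij}^r-q_{ij}^*(\hat W^r)\big\|_T\le\frac{2\lambda_j}{\rho^2}\cdot\frac{\eta^r}{r}\to0\quad\text{in probability.}\qquad∎
$$
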